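# The Optimal Distortion of Large Energy-limited Gaussian Sensor Networks via Filtered Analog Pulse Position Modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $M$ sensors that observe a Gaussian source in independent Gaussian noises and report over a Gaussian multiple-access channel with limited total energy and unlimited bandwidth. Uncoded transmission is optimal when there is one channel use per source sample. With more bandwidth, the leading term of the optimal distortion for large $M$ was known only up to a constant factor. We determine this term exactly. It is attained by analog pulse position modulation (PPM) followed by a linear filter, and the matching lower bound holds for arbitrary codes of any blocklength. In particular, extra bandwidth improves the leading term if and only if the observation signal-to-noise ratio exceeds one.

## I. Introduction

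Many sensing systems consist of a large number of cheap devices that measure the same quantity and share a wireless link to a fusion center. Their energy is scarce, whereas the time and bandwidth available for each measurement are often plentiful.

The standard model is the Gaussian sensor network of Gastpar and Vetterli [1]. Each of $M$ sensors observes a Gaussian source of variance $\gamma$ in independent unit-variance Gaussian noise. The receiver sees the sum of the transmitted signals in white Gaussian noise and seeks a small quadratic distortion $D$. We write ENR for the energy-to-noise ratio of all the sensors together, per source sample.

Separate source and channel coding performs poorly here. Independent messages carry at most ENR nats per sample, so at a fixed ENR the distortion does not vanish as $M$ grows. Uncoded signals, in contrast, add coherently and give
$$\frac1D=\frac1\gamma+M\Big(1+\frac{1+\gamma}{2\,\mathrm{ENR}}\Big)^{-1}.\tag{1}$$
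Gastpar [2] proved that (1) is optimal when the channel is used once per sample.

His argument does not give a tight bound for larger bandwidths, and several nonlinear schemes have been proposed for that case. Mergen and Tong [3] assign orthogonal waveforms to the values of a discrete observation. Nazer and Gastpar [4] use lattice codes, which help when the energy of each sensor is large enough. Tepedelenlioğlu and Narasimhamurthy [5] use phase modulation, which in our normalization yields
$$D=\frac1M\min_{\beta>0}\Big(\frac{\sinh\beta}{\beta}+\frac{e^\beta/\beta}{2\,\mathrm{ENR}}\Big)\{1+o(1)\}.\tag{2}$$
In the other direction, a Fisher-information inequality of Barnes and Özgür [6], applied to this channel in [7], combines with the bound for a centralized estimator to give
$$D\ge\frac1M\max\Big\{1,\frac1{2\,\mathrm{ENR}}\Big\}\{1+o(1)\}.\tag{3}$$
These results fix the order of the distortion, but they can differ by a factor of almost four. To our knowledge, neither the optimal constant nor a scheme that attains it was known.

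In this work, we prove that the optimal distortion is
$$D^*=\frac1M\Big(1+\frac{\kappa(\gamma)}{2\,\mathrm{ENR}}\Big)\{1+o(1)\},\qquad \kappa(\gamma)\triangleq\min_{k\in\{1,2,\dots\}}\kappa_k,\qquad \kappa_k\triangleq\frac{(1+\gamma)^k}{k\,\gamma^{k-1}}.\tag{4}$$

One of our schemes adapts the analog PPM scheme of Lev and Khina [8] for a single transmitter. They let the unquantized source set the position of a pulse, bound the small and large errors separately, and optimize the pulse width. In a network this idea has a further benefit: the pulses of sensors with similar observations overlap and add coherently. Block analog PPM already improves on (2), and a polynomial modulation, which can be written as a filtered version of it, attains (4). The lower bound needs a different argument, which shows that only the part of each signal that is linear in the observation noise benefits from coherent addition.

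Notation follows in Sec. I-A and the model in Sec. II. Sec. III contains the schemes and the lower bound, Sec. IV compares them with earlier results, and Sec. V lists the questions that remain.

### A. Notation

The Euclidean norm of a vector and the operator norm of a matrix are written $\|\cdot\|$. The Frobenius and nuclear norms are $\|\cdot\|_F$ and $\|\cdot\|_*$. Information is measured in nats.

For a multi-index $\alpha$, $h_\alpha$ is the orthonormal Hermite polynomial of degree $|\alpha|$. We use two standard facts [9, Ch. 11]. First, $\partial_jh_\alpha=\sqrt{\alpha_j}\,h_{\alpha-e_j}$. Second, for independent standard Gaussian vectors $Z,Z'$ and $r\in[0,1]$,
$$\mathbb E\big[h_\alpha(rZ+\sqrt{1-r^2}\,Z')\,\big|\,Z\big]=r^{|\alpha|}h_\alpha(Z).\tag{5}$$

## II. Problem Statement

*Source.* The block $X\in\mathbb R^n$ has i.i.d. entries with mean zero, variance $\gamma>0$ and finite moments of all orders. Our upper bounds hold for every such source. The lower bound is for a Gaussian one.

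*Sensors.* Sensor $i\in\{1,\dots,M\}$ observes $U_i=X+W_i$, where the $W_i$ are standard Gaussian vectors, independent of one another and of $X$. It maps $U_i$ to a waveform by an arbitrary measurable rule. The expected energies of the $M$ waveforms sum to at most $nE$.

*Channel.* The waveforms are added together with white Gaussian noise of two-sided spectral density $N_0/2$, and $\mathrm{ENR}\triangleq E/N_0$. After expansion in an orthonormal basis and scaling,
$$Y=\sum_{i=1}^MS_i+Z,\qquad S_i=f_i(U_i),\qquad \sum_{i=1}^M\mathbb E\|S_i\|^2\le nP,\qquad P\triangleq2\,\mathrm{ENR},\tag{6}$$
where $Z$ has i.i.d. standard Gaussian entries and is independent of $X$ and the $W_i$.

*Receiver.* The receiver forms an estimate $\hat X$ from $Y$.

*Distortion.* We set $D\triangleq\frac1n\mathbb E\|X-\hat X\|^2$. Its infimum over all blocklengths, encoders and receivers is $D^*$.

*Regime.* The bandwidth is unlimited. By martingale convergence, the conditional mean of $X$ given the first $d$ entries of $Y$ tends to $\mathbb E[X|Y]$ in $L^2$. We may therefore take $Y\in\mathbb R^d$ with $d$ finite and arbitrary. Unless stated otherwise, $o(1)$ refers to a fixed source and to
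$$M\to\infty,\qquad MP\to\infty,$$
with $P$ otherwise free to depend on $M$. The infimum over blocklengths is taken before this limit.

## III. Main Results

A *modulation* is a measurable map $\phi:\mathbb R^n\to\mathbb R^d$ of at most polynomial growth with $\mathbb E\|\phi(X+W)\|^2\le n$. Here $W$ is a generic observation noise. Define
$$\bar\phi(x)\triangleq\mathbb E\,\phi(x+W),\qquad J(x)\triangleq\mathbb E\big[\phi(x+W)W^\top\big],$$
$$R\triangleq\phi(X+W)-\bar\phi(X)-J(X)W.$$
The matrix $J$ is the Jacobian of $\bar\phi$. Given $X$, the residual $R$ has mean zero and is uncorrelated with $W$.

All the sensors use the same modulation, together with a weak uncoded pilot that guards against large errors. For $\eta\in(0,1)$ and $a^2\triangleq\eta/(1+\gamma)$, they send
$$S_i=\sqrt{P/M}\;\Phi(U_i),\qquad \Phi(u)\triangleq\big(au,\ \sqrt{1-\eta}\,\phi(u)\big).\tag{7}$$
This satisfies the energy constraint in (6).

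We say that a sequence of modulations with $n\to\infty$ has *energy factor* $c\in(0,\infty)$ if

- **(C1)** a uniformly chosen eigenvalue of $J(X)^\top J(X)$ tends to $1/c$ in probability, and
- **(C2)** $\frac1n\mathbb E\|J(X)^\top R\|^2\to0$.

**Proposition 1.** *Fix $\phi$ and $\eta$. Let $\Gamma\triangleq a^2I+(1-\eta)J^\top J$, and suppose that $\delta^2\triangleq\frac1M+\frac1{MP}\le1$. Then (7) achieves*
$$D\le\frac1M\Big(1+\frac{\mathbb E\|J(X)^\top R\|^2}{na^4}+\frac{\mathbb E\operatorname{tr}\Gamma(X)^{-1}}{nP}\Big)+O(\delta^3),\tag{8}$$
*where the implied constant does not depend on $M$ or $P$. In particular, if some sequence of modulations has energy factor $c$, then*
$$D^*\le\frac1M\Big(1+\frac cP\Big)\{1+o(1)\}.\tag{9}$$

*Proof.* Let $\bar\Phi(x)=\mathbb E\,\Phi(x+W)$ have Jacobian $F(x)$, so that $F^\top F=\Gamma$. Put $H=\Gamma^{-1}F^\top$. Then $HF=I$, $HH^\top=\Gamma^{-1}$ and $\|H\|\le1/a$.

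The scaled output is
$$Y'\triangleq\frac{Y}{\sqrt{MP}}=\bar\Phi(X)+\xi,\qquad \xi\triangleq\frac1M\sum_i\big(\Phi(U_i)-\bar\Phi(X)\big)+\frac Z{\sqrt{MP}}.$$
The receiver divides the pilot entries of $Y'$ by $a$ to obtain a coarse estimate $\tilde X$, and outputs
$$\hat X=\tilde X+H(\tilde X)\big(Y'-\bar\Phi(\tilde X)\big).$$

Write $\hat X-X=H(X)\xi+L$, where the first term is the small-error approximation. We show in App. A that $\mathbb E\|L\|^2=O(\delta^4)$. With $R_i$ denoting the residual of sensor $i$,
$$H(X)\xi=\frac1M\sum_iW_i+\frac{1-\eta}M\,\Gamma(X)^{-1}\sum_iJ(X)^\top R_i+\frac{H(X)Z}{\sqrt{MP}}.$$
Given $X$, these $2M+1$ summands have mean zero and are uncorrelated. Adding their variances and using $\|\Gamma^{-1}\|\le a^{-2}$ gives the main term of (8). The cross term with $L$ is $O(\delta^3)$ by Cauchy–Schwarz.

Now let the sequence have energy factor $c$. By (C1) and bounded convergence,
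$$\frac1n\mathbb E\operatorname{tr}\Gamma^{-1}\to\frac1{a^2+(1-\eta)/c}\le\frac c{1-\eta}.$$
By (C2), the middle term in the parentheses of (8) tends to zero. Also $\delta^3=o\big(\frac1M(1+c/P)\big)$. Taking $\eta$ small, then $n$ large, and then $\delta\to0$ proves (9). ∎

### A. Upper Bound on the Distortion via Analog PPM

Let $p\in L^2(\mathbb R^n)$ be the unit-energy pulse proportional to $\exp(-\beta\|t\|^2/n)$, where $\beta>0$ sets its width. Each sensor shifts the pulse to its observation:
$$\phi(u)=\sqrt n\;p(\cdot-u).\tag{10}$$
It transmits a large but finite number of the coefficients of (10) in a fixed orthonormal basis.

**Theorem 1.** *Analog PPM has energy factor $e^\beta/\beta$. Hence, with $\beta=1$,*
$$D^*\le\frac1M\Big(1+\frac e{2\,\mathrm{ENR}}\Big)\{1+o(1)\}.$$

*Proof.* We first keep all the coefficients. The autocorrelation of the pulse gives
$$\langle\phi(u),\phi(u')\rangle=n\exp\big(-\beta\|u-u'\|^2/(2n)\big).$$
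Averaging over the noise in one argument, and then in both, yields
$$\langle\bar\phi(x),\phi(u)\rangle=n\Big(1+\frac\beta n\Big)^{-n/2}\exp\Big(-\frac{\beta\|x-u\|^2}{2(n+\beta)}\Big),$$
$$\langle\bar\phi(x),\bar\phi(x')\rangle=n\Big(1+\frac{2\beta}n\Big)^{-n/2}\exp\Big(-\frac{\beta\|x-x'\|^2}{2(n+2\beta)}\Big).$$
Differentiating the second identity at $x'=x$ gives $J^\top\bar\phi=0$ and
$$J^\top J=\beta\,(1+2\beta/n)^{-n/2-1}I.$$
This multiple of $I$ tends to $\beta e^{-\beta}$, which is (C1).

Differentiating the first identity in $x$, and then setting $u=x+W$, gives $J^\top R=\chi_nW$ with
$$\chi_n=\beta\Big(1+\frac\beta n\Big)^{-\frac n2-1}\exp\Big(-\frac{\beta\|W\|^2}{2(n+\beta)}\Big)-\beta\Big(1+\frac{2\beta}n\Big)^{-\frac n2-1}.$$
Here $|\chi_n|\le\beta$, and $\chi_n\to0$ in probability because $\|W\|^2/n\to1$. Since $\|W\|^2/n$ is bounded in $L^2$, (C2) follows.

Finally, fix $n$ and keep only the first $d$ coefficients. This does not increase the energy. As $d\to\infty$, $J^\top J$ converges pointwise to its untruncated value, and $J^\top R$ converges in $L^2$ by dominated convergence. Thus (C1) and (C2) persist for a suitable finite $d=d(n)$, and Prop. 1 applies. ∎

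### B. Upper Bound on the Distortion via Filtered Analog PPM

In the orthonormal basis $\{\psi_\alpha\}$ of Hermite functions with $\psi_0=p$,
$$p(\cdot-u)=e^{-\beta\|u\|^2/(2n)}\sum_\alpha\Big(\frac\beta n\Big)^{|\alpha|/2}\frac{u^\alpha}{\sqrt{\alpha!}}\,\psi_\alpha .$$
PPM thus spreads its energy over all orders $|\alpha|$. These orders are not equally useful, so we keep only one of them.

Let $n=k\ell$, and cut $u$ into sub-blocks $u^{(1)},\dots,u^{(k)}\in\mathbb R^\ell$. Filter the pulse by retaining the $\psi_\alpha$ for which $u^\alpha$ has exactly one factor from each sub-block. Then adjust the gain to cancel the common exponential factor. The resulting modulation is
$$\phi(u)=\lambda\,u^{(1)}\otimes\cdots\otimes u^{(k)},\qquad \lambda^2\triangleq k\,\ell^{1-k}(1+\gamma)^{-k},\tag{11}$$
and it satisfies $\mathbb E\|\phi(X+W)\|^2=n$. The receiver sees a rank-one tensor in noise, a model familiar from tensor principal component analysis [10].

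**Theorem 2.** *For fixed $k$ and $\ell\to\infty$, the modulation (11) has energy factor $\kappa_k$. Hence*
$$D^*\le\frac1M\Big(1+\frac{\kappa(\gamma)}{2\,\mathrm{ENR}}\Big)\{1+o(1)\}.$$

*Proof.* By multilinearity, $\bar\phi=\phi$ and
$$J(x)v=\lambda\sum_{j=1}^kx^{(1)}\otimes\cdots\otimes v^{(j)}\otimes\cdots\otimes x^{(k)}.$$
Let $v$ be supported on sub-block $j$ and orthogonal to $x^{(j)}$. For every $v'$,
$$\langle Jv,Jv'\rangle=\lambda^2\prod_{l\ne j}\|x^{(l)}\|^2\,\langle v,v'\rangle,$$
because each cross term contains the factor $\langle v^{(j)},x^{(j)}\rangle=0$. This identifies at least $n-k$ eigenvalues of $J^\top J$. By the law of large numbers, they tend in probability to $k\gamma^{k-1}(1+\gamma)^{-k}=1/\kappa_k$. This is (C1).

The residual $R$ consists of those terms in the expansion of $\phi(X+W)$ that take the noise factor on a set $\mathcal I$ of at least two sub-blocks. Given $X$, these terms are uncorrelated. The conditional covariance of one such term is $\lambda^2$ times a tensor product, with factor $I$ for $l\in\mathcal I$ and $X^{(l)}X^{(l)\top}$ for $l\notin\mathcal I$. The conditional covariance $\Sigma$ of $R$ therefore satisfies
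$$\|\Sigma\|\le\lambda^2\sum_{|\mathcal I|\ge2}\ \prod_{l\notin\mathcal I}\|X^{(l)}\|^2 .$$
Moreover,
$$\|J\|_F^2=\lambda^2\ell\sum_j\prod_{l\ne j}\|X^{(l)}\|^2.$$
The sub-blocks are independent and $\mathbb E\|X^{(l)}\|^4=O(\ell^2)$, so
$$\mathbb E\|J^\top R\|^2\le\mathbb E\big[\|\Sigma\|\,\|J\|_F^2\big]=O\big(\lambda^4\ell^{k-2}\ell^{k}\big)=O(1).$$
This is (C2). Apply Prop. 1 with the best $k$. ∎

*Remark 1.* We have $\kappa_{k+1}<\kappa_k$ if and only if $k<\gamma$, so $k=\lceil\gamma\rceil$ is optimal. Thus $\kappa(\gamma)=1+\gamma$ for $\gamma\le1$, and $\kappa(\gamma)=(1+1/\gamma)^\gamma$ for integer $\gamma$. Since $\kappa_k$ increases with $\gamma$ on $[k-1,k]$, the function $\kappa$ increases from $1$ to $e$.

### C. Lower Bound on the Distortion for a Gaussian Source

We now allow arbitrary encoders. Conditioned on the source, their outputs are independent. The next proposition limits what the channel can reveal about a sum of independent inputs, uniformly in $n$ and $d$.

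**Proposition 2.** *Let $S_i=g_i(W_i)\in\mathbb R^d$ with $\mathcal E\triangleq\sum_i\mathbb E\|S_i\|^2<\infty$, and let $Y=\sum_iS_i+Z$. Define*
$$G\triangleq\frac1{\sqrt M}\sum_iW_i,\qquad Q\triangleq\mathbb E\big\|\mathbb E[G|Y]\big\|^2,\qquad A\triangleq\frac1{\sqrt M}\sum_i\mathbb E\big[S_iW_i^\top\big].$$
*Then, with $\epsilon\triangleq M^{-1/4}$,*
$$Q\le\|A\|_F\sqrt{Q-Q^2/n}+\epsilon\Big(Q+\frac32\,\mathcal E\Big).\tag{12}$$

The proof is in App. B. Apart from the term in $\epsilon$, the encoders enter (12) only through their linear parts. A sensor cannot separate $W_i$ from $X$, and this limits the size of those parts.

**Proposition 3.** *Let $X$ be Gaussian and let $S=f(X+W)$ be square integrable. Then*
$$\mathbb E\big\|\mathbb E[SW^\top|X]\big\|_F^2\le\frac{\mathbb E\|S\|^2}{\kappa(\gamma)}.$$

*Proof.* Put $r^2=\gamma/(1+\gamma)$, $X'=X/\sqrt\gamma$ and
$$U'=\frac{X+W}{\sqrt{1+\gamma}}=rX'+\sqrt{1-r^2}\,W.$$
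Expand $S=\sum_\alpha c_\alpha h_\alpha(U')$ with $c_\alpha\in\mathbb R^d$, and let $w_j$ be the $j$th entry of $W$. Gaussian integration by parts and (5) give
$$\mathbb E[h_\alpha(U')\,w_j|X]=\sqrt{(1-r^2)\alpha_j}\;r^{|\alpha|-1}h_{\alpha-e_j}(X').$$
The map $S\mapsto\mathbb E[Sw_j|X]$ is bounded on $L^2$, so this identity may be applied term by term. For fixed $j$, the polynomials $h_{\alpha-e_j}(X')$ with $\alpha_j\ge1$ are orthonormal. Summing over $j$,
$$\mathbb E\big\|\mathbb E[SW^\top|X]\big\|_F^2=\sum_{\alpha\ne0}|\alpha|(1-r^2)r^{2|\alpha|-2}\|c_\alpha\|^2=\sum_{\alpha\neq0}\frac{\|c_\alpha\|^2}{\kappa_{|\alpha|}}\le\frac{\mathbb E\|S\|^2}{\kappa(\gamma)}.\qquad∎$$

**Theorem 3.** *For a Gaussian source, every $M>16$ and every $\mathrm{ENR}>0$,*
$$\frac1{D^*}\le\frac1\gamma+\frac{1+9M^{-1/4}}{1-2M^{-1/4}}\cdot M\Big(1+\frac{\kappa(\gamma)}{2\,\mathrm{ENR}}\Big)^{-1}.\tag{13}$$
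*Together with Theorem 2, this proves (4).*

*Proof.* Fix a scheme with finite distortion $D$. Let $\hat G=\mathbb E[G|X,Y]$ and $q=\frac1n\mathbb E\|\hat G\|^2$.

We first relate $D$ to $q$ by the argument behind the van Trees inequality [11]. The vector
$$\Xi\triangleq\sqrt M\,G-X/\gamma=(M+1/\gamma)\big(\mathbb E[X|U_1,\dots,U_M]-X\big)$$
is orthogonal to every square-integrable function of $(U_1,\dots,U_M,Z)$, and in particular to $\hat X$. Hence $\mathbb E\langle\Xi,\hat X-X\rangle=n$. In this identity we may replace $\Xi$ by $\mathbb E[\Xi|X,Y]=\sqrt M\hat G-X/\gamma$. Since $\mathbb E[\hat G|X]=0$, Cauchy–Schwarz gives
$$1/D\le1/\gamma+Mq.\tag{14}$$

Next apply Prop. 2 conditionally on $X=x$, with $g_i=f_i(x+\cdot)$. Denote the resulting quantities by $Q(x)$, $A(x)$ and $\mathcal E(x)$. Then $\mathbb E\,Q(X)=nq$ and $\mathbb E\,\mathcal E(X)\le nP$. By Cauchy–Schwarz and Prop. 3,
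$$\mathbb E\|A(X)\|_F^2\le\sum_i\mathbb E\big\|\mathbb E[S_iW_i^\top|X]\big\|_F^2\le ns,\qquad s\triangleq P/\kappa(\gamma).$$
Average (12) over $X$, using Cauchy–Schwarz and $\mathbb E\,Q(X)^2\ge(nq)^2$. This yields
$$q\le\sqrt{sq(1-q)}+\epsilon\Big(q+\frac32P\Big)\le\frac{q+s(1-q)}2+\epsilon\Big(q+\frac32P\Big).$$
Since $\epsilon<1/2$ and $P=\kappa(\gamma)s\le3s$, rearranging gives
$$q\le\frac{s+3\epsilon P}{1+s-2\epsilon}\le\frac{1+9\epsilon}{1-2\epsilon}\cdot\frac s{1+s}.$$
Substituting this in (14) proves (13). When $M\to\infty$ and $MP\to\infty$, the term $1/\gamma$ is negligible, and (13) matches Theorem 2. ∎

*Remark 2.* For $\gamma\le1$, (13) agrees with (1) up to a factor $1+O(M^{-1/4})$, uniformly in the ENR. Uncoded transmission is then asymptotically optimal at every energy and at every bandwidth of at least one channel use per sample. For $\gamma>1$ we have $\kappa(\gamma)<1+\gamma$, so at any fixed ENR it is strictly suboptimal once the bandwidth is large enough. In Theorem 2, the bandwidth needed for a given accuracy does not grow with $M$.

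*Remark 3.* By Theorems 2 and 3, the Gaussian source is asymptotically the hardest source of a given variance. Since $\kappa(\gamma)\to e$, the constant $e$ of unfiltered analog PPM is the smallest one that is valid for all sources.

### D. Lower Bound on the Distortion of a Sum

A simpler version of the argument applies to the problem of Nazer and Gastpar [4]. There, sensor $i$ observes only $W_i$, the receiver estimates $G$, and the channel is used $d=bn$ times.

**Theorem 4.** *For all $M$, $b$ and $P$, the distortion $D_G\triangleq\frac1n\mathbb E\|G-\mathbb E[G|Y]\|^2$ satisfies*
$$\frac1{D_G}\le1+M\Big[\Big(1+\frac P{bM}\Big)^b-1\Big]\le1+M\big(e^{P/M}-1\big).$$

*Proof.* Let $m_i=\mathbb E[W_i|S_i+Z]$, $\bar m_i=\mathbb E[m_i|Z]$ and $\mu_i=\frac1n\mathbb E\|m_i\|^2$. Let $\mu$ be the average of the $\mu_i$.

Since $\mathbb E\langle m_i-\bar m_i,W_i\rangle=n\mu_i$, we have $\mathbb E\|m_i-\bar m_i\|^2\ge n\mu_i^2$. Hence $\mathbb E\|\bar m_i\|^2\le n\mu_i(1-\mu_i)$.

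Set $\Delta=M^{-1/2}\sum_i(W_i-m_i)$. Given $Z$, the vectors $W_i-m_i$ are independent with means $-\bar m_i$. By Cauchy–Schwarz and the concavity of $\mu(1-\mu)$,
$$\mathbb E\|\Delta\|^2\le n(1-\mu)\big(1+(M-1)\mu\big).$$
The Markov chain $W_i\to S_i+Z\to Y$ gives $\mathbb E[\Delta|Y]=0$, so $\mathbb E\langle\Delta,G-\mathbb E[G|Y]\rangle=n(1-\mu)$. Cauchy–Schwarz now yields
$$1/D_G\le1+M\mu/(1-\mu).$$

Finally, the Gaussian rate–distortion and capacity formulas [12] give $1-\mu_i\ge\big(1+\mathbb E\|S_i\|^2/(bn)\big)^{-b}$. By convexity, $1-\mu\ge\big(1+P/(bM)\big)^{-b}$, which completes the proof. ∎

*Remark 4.* Uncoded transmission attains $1/D_G=1+P$ for $b\ge1$. It is therefore asymptotically optimal whenever the energy per sensor, $P/M$, tends to zero. The converse of [4] is $1/D_G\le(1+P/b)^b$, which left room for a gain that grows without bound in $P$.

## IV. Numerical Comparison

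The table lists $\lim_{M\to\infty}MD$ for a Gaussian source at $\mathrm{ENR}=1/2$. The entries are evaluations of the formulas above, not simulations.

| $\gamma$ | 0.5 | 1 | 2 | 4 | 10 | 100 |
|---|---|---|---|---|---|---|
| Uncoded (1) | 2.50 | 3.00 | 4.00 | 6.00 | 12.00 | 102.00 |
| Phase modulation (2) | 3.87 | 3.87 | 3.87 | 3.87 | 3.87 | 3.87 |
| Analog PPM (Theorem 1) | 3.72 | 3.72 | 3.72 | 3.72 | 3.72 | 3.72 |
| **Optimum (4)** | **2.50** | **3.00** | **3.25** | **3.44** | **3.59** | **3.70** |
| Earlier lower bound (3) | 1.00 | 1.00 | 1.00 | 1.00 | 1.00 | 1.00 |

Phase modulation and analog PPM have the same channel-noise term, proportional to $e^\beta/\beta$. Block PPM removes the factor $\sinh(\beta)/\beta$ by which phase modulation inflates the observation noise. Filtering then lowers $e$ to $\kappa(\gamma)$.

## V. Discussion and Future Research

Formula (4) has a simple interpretation. A monomial of order $k$ in the observations has $k$ factors, and a fraction $1/(1+\gamma)$ of the energy of each factor is noise. The quantity $1/\kappa_k$ is the share of the energy in the terms with exactly one noise factor. Prop. 2 shows that only this share matters in a large network, and the filter selects the order that maximizes it.

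Our result concerns the leading term for many sensors. The optimal distortion for a fixed $M$ remains unknown. For $\gamma>1$, two further cases remain open: a fixed finite bandwidth above one channel use per sample, and energies so small that $M\cdot\mathrm{ENR}$ stays bounded. The bound (13) holds in both, but we have not shown that it is tight there. We have also made no attempt to optimize the rate $M^{-1/4}$.

It would be interesting to treat non-Gaussian observation noise as well. For uniform noise in particular, a signal averaged over the noise can keep sharp features, and the rectangular pulses of [8] may be useful again.

## Appendix A: Upper Bound on the Remainder in Prop. 1

Using $H(\tilde X)F(\tilde X)=I$, we have
$$L=\big(H(\tilde X)-H(X)\big)\xi+H(\tilde X)\Big(\bar\Phi(X)-\bar\Phi(\tilde X)-F(\tilde X)(X-\tilde X)\Big).$$
The pilot guarantees $\|\tilde X-X\|\le\|\xi\|/a$, however large the noise is.

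The map $\bar\Phi$ is a Gaussian convolution of a map of polynomial growth. It is therefore smooth, and all its derivatives have polynomial growth. Since $\Gamma\succeq a^2I$, the derivative of $H$ also has polynomial growth. Taylor's theorem gives
$$\|L\|\le C\,(1+\|X\|+\|\xi\|)^C\,\|\xi\|^2,$$
where $C$ depends only on $\Phi$.

Given $X$, the first part of $\xi$ is an average of $M$ i.i.d. centered vectors, whose moments are bounded by polynomials in $\|X\|$. Expanding an even moment of this average, and adding the Gaussian part, shows that $\mathbb E\|\xi\|^{2j}=O(\delta^{2j})$ for every fixed $j$. Since $X$ has finite moments of all orders and $\delta\le1$, Cauchy–Schwarz yields $\mathbb E\|L\|^2=O(\delta^4)$. ∎

## Appendix B: Proof of Prop. 2

We estimate each $W_i$ from an auxiliary observation that is much more informative than $Y$, and show that the sum of these estimates is nearly linear in the channel noise. The use of conditional expectations and projections follows the spirit of the Fisher-information arguments of Blachman [13] and of Johnson and Barron [14].

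*Step 1: Auxiliary observations.* Let $\tau=\sqrt M$ and $\mathcal E_i=\mathbb E\|S_i\|^2$. Take standard Gaussian vectors $Z_1,\dots,Z_M\in\mathbb R^d$, independent of one another and of everything else, and put
$$\tilde Z_i=\tau^{-1/2}Z+\sqrt{1-1/\tau}\;Z_i,\qquad \check Z_i=\sqrt{1-1/\tau}\;Z-\tau^{-1/2}Z_i .$$
For each $i$, these are two independent standard Gaussian vectors, and
$$Z=\tau^{-1/2}\tilde Z_i+\sqrt{1-1/\tau}\;\check Z_i.\tag{15}$$
Define
$$V_i=\sqrt\tau\,S_i+\tilde Z_i,\qquad m_i=\mathbb E[W_i|V_i].$$
By (15),
$$Y=\tau^{-1/2}V_i+\sqrt{1-1/\tau}\;\check Z_i+\sum_{j\ne i}S_j .$$
The last two terms are jointly independent of $(W_i,V_i)$. Thus $W_i\to V_i\to Y$ is a Markov chain, and $\mathbb E[W_i|Y]=\mathbb E[m_i|Y]$. Writing $\hat G=\mathbb E[G|Y]$, we obtain
$$Q=\mathbb E\Big\langle\hat G,\ \frac1{\sqrt M}\sum_im_i\Big\rangle.\tag{16}$$

The Gaussian rate–distortion and capacity formulas [12] give
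$$\tfrac12\mathbb E\|m_i\|^2\le-\tfrac n2\log\big(1-\tfrac1n\mathbb E\|m_i\|^2\big)\le I(W_i;V_i)\le\tfrac12\tau\mathcal E_i .$$
Hence
$$\mathbb E\|m_i\|^2\le\tau\mathcal E_i.\tag{17}$$

*Step 2: The part that is not determined by $Z$.* Let $\bar m_i=\mathbb E[m_i|Z]$. Given $Z$, the vectors $m_i$ are independent. By (17),
$$\mathbb E\Big\|\sum_i(m_i-\bar m_i)\Big\|^2\le\tau\mathcal E.\tag{18}$$

*Step 3: The part that is determined by $Z$.* The vector $\mathbb E[m_i|Z,Z_i]$ is a function of $\tilde Z_i$ alone. It has mean zero and second moment at most $\tau\mathcal E_i$. By (5), conditioning it on $Z$ multiplies its Hermite coefficients of degree $j$ by $\tau^{-j/2}$. Separating degree one from the higher degrees gives
$$\bar m_i=C_i^\top Z+\rho_i(Z),\qquad C_i=\mathbb E[Zm_i^\top],\qquad \mathbb E\|\rho_i(Z)\|^2\le\tau^{-2}\cdot\tau\mathcal E_i=\frac{\mathcal E_i}\tau.\tag{19}$$
To compute $C_i$, use (15), the independence of $\check Z_i$ and $m_i$, and $\mathbb E[V_im_i^\top]=\mathbb E[V_iW_i^\top]$:
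$$C_i=\tau^{-1/2}\,\mathbb E\big[(V_i-\sqrt\tau S_i)m_i^\top\big]=\mathbb E[S_iW_i^\top]-\mathbb E[S_im_i^\top].$$
Therefore
$$\frac1{\sqrt M}\sum_im_i=(A-B)^\top Z+\zeta,\tag{20}$$
where
$$B\triangleq\frac1{\sqrt M}\sum_i\mathbb E[S_im_i^\top],\qquad \zeta\triangleq\frac1{\sqrt M}\sum_i(m_i-\bar m_i)+\frac1{\sqrt M}\sum_i\rho_i(Z).$$
The two sums in $\zeta$ are orthogonal. By (18), (19) and Cauchy–Schwarz,
$$\mathbb E\|\zeta\|^2\le\Big(\frac\tau M+\frac1\tau\Big)\mathcal E=2\epsilon^2\mathcal E.\tag{21}$$
By the triangle inequality for the nuclear norm and (17),
$$\|B\|_*\le\frac1{\sqrt M}\sum_i\mathbb E\big[\|S_i\|\,\|m_i\|\big]\le\sqrt{\frac\tau M}\;\mathcal E=\epsilon\,\mathcal E.\tag{22}$$

*Step 4: Conclusion.* Let $K=\mathbb E[Z\hat G^\top]$. Both $Z$ and $\hat G$ are centered with covariance at most $I$, so $\|K\|\le1$. The entries of $G$ and $Z$ together form an orthonormal system, and $\operatorname{tr}\mathbb E[G\hat G^\top]=Q$. Bessel's inequality therefore gives
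$$\|K\|_F^2\le Q-\big\|\mathbb E[G\hat G^\top]\big\|_F^2\le Q-Q^2/n.$$
Substituting (20) in (16), and using (21) and (22),
$$Q=\operatorname{tr}(A^\top K)-\operatorname{tr}(B^\top K)+\mathbb E\langle\hat G,\zeta\rangle\le\|A\|_F\sqrt{Q-Q^2/n}+\epsilon\,\mathcal E+\epsilon\sqrt{2\mathcal EQ}.$$
Since $\sqrt{2\mathcal EQ}\le Q+\mathcal E/2$, this proves (12). ∎
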